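\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Absence of Ballistic Transport for Interacting or Driven Charge Carriers in Disordered Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a charge carrier on $\mathbb{Z}^d$ in an i.i.d.\ potential whose single-site law is not singular. The carrier may interact, with any strength, with an arbitrary quantum medium. We prove that its mean square displacement in the Gibbs state is $o(T^2)$ at large times $T$. This holds in every dimension and at every positive temperature and disorder, uniformly in the sample and in the medium. The conductivity measure of the carrier therefore has no atom at frequency zero in any thermodynamic limit. At infinite temperature the same bound holds for arbitrary time-dependent Hamiltonians with bounded hopping. It follows that no electromagnetic field chosen independently of the disorder can sustain a macroscopic direct current in a free Fermi gas, whatever its strength and whatever the initial state. The time-dependent bound fails for every finitely supported single-site law.
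\end{abstract}

\noindent\textbf{Keywords:} disordered systems, conductivity measure, Drude weight, polaron, Thouless pump

\smallskip
\noindent\textbf{Mathematics Subject Classification 2020:} 82C70, 82C44, 82C10

\section{Introduction}

Bru, de Siqueira Pedra and Hertling \cite{BPH} compare the conductivity measure of free lattice fermions in a random potential (see also \cite{KM}) with that of Drude's model. In Drude's model the current relaxes in a finite time $\mathrm{T}$, and the measure is proportional to
\[
\frac{\mathrm{T}}{1+\mathrm{T}^2\nu^2}\,\dd\nu\ .
\]
It becomes an atom at $\nu=0$ only for a perfect conductor, $\mathrm{T}=\infty$. Such an atom, the Drude weight, signals ballistic motion. It is recovered in \cite{BPH} as the disorder is switched off, and that paper leaves open whether it can survive at non-zero disorder.

The physical claim behind Drude's model is broader: impurities always produce resistance. Real carriers interact with phonons, spins and other electrons, and real fields are not infinitesimal. Both effects can work against the impurities, since a medium can drag a carrier along and a travelling wave can pump it \cite{Thouless}. Conductivity measures exist for interacting systems \cite{BP}, but their construction does not decide whether currents relax. The aim of this paper is to prove that neither a thermal medium nor an external drive can restore ballistic motion.

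Earlier results concern particular regimes. For a free particle, pure point spectrum excludes ballistic motion \cite{Simon}. This does not apply at weak disorder for $d\geq3$, where absolutely continuous spectrum has been reported \cite{OpenAI}; a proof of diffusion in an energy interval for $d=3$ is proposed in \cite{Gao}. On trees, the Anderson model can be ballistic \cite{AW}. For a particle in a thermal medium, diffusion has been proved for a heavy particle weakly coupled to a free Bose field \cite{DF,DK}, and in a random potential when the medium is replaced by a Lindblad generator \cite{FS}. For driven chains, the effect of disorder on pumping is studied numerically in \cite{Wauters,Grabarits,Vuina}. The last two papers conclude that a disordered Thouless pump stops working at every finite frequency.

Our result needs no small parameter, no spectral information, no symmetry and no mixing property of the medium. The proof has three steps. Suppose that a positive fraction of the states is ballistic.
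\begin{enumerate}
\item Such states cross many independent potentials and keep their velocity. Resampling the potential on a fixed finite set can thus hardly scatter them.
\item The dynamics is a contractive analytic function of the potential in the lower half-plane. So the states are not scattered either when that set is made strongly absorbing.
\item A strong absorber is nearly a perfect mirror. If it is a large flat wall, it must send the incoming flux back, which is a contradiction.
\end{enumerate}
Combining local changes of the potential with analyticity goes back to Kotani theory \cite{Kotani} and to \cite{JL}, where the changes have rank one. Here their rank is arbitrarily large, and the wall replaces the rank-one formulas. We also borrow the Efron--Stein decomposition \cite{ES}, the Zeno effect \cite{MS} and Kato's use of positive commutators to bound sojourn times \cite{Kato}.

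The result has limits. It gives no rate, and so does not prove that the DC conductivity is finite. In the interacting case it concerns one carrier, that is, the mobility of a dilute species in a medium of any density. We do not settle the case of a positive density of identical, mutually interacting fermions that all feel the same random potential.

The main assertions are Theorem \ref{main} (absence of ballistic transport), Corollary \ref{drude} (no Drude weight) and Corollary \ref{pump} (no sustained current). The plan is the following:
\begin{itemize}
\item Section \ref{setup} describes the systems.
\item Section \ref{ballistic} states the bound on the displacement.
\item Section \ref{conduct} draws the consequences for conduction and discusses the hypothesis on the disorder.
\item Section \ref{proofs} contains the technical proofs.
\end{itemize}

\begin{notation}[Constants and norms]
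The letter $D$ stands for finite constants that depend only on $d$, $\beta$, $\lambda$ and the single-site law. They may change from line to line, and subscripts indicate further dependence. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.
\end{notation}

\section{Setup of the Problem}\label{setup}

Let $d\in\mathbb{N}$ and $\lambda>0$. The variables $\omega(x)$, $x\in\mathbb{Z}^d$, are i.i.d.\ with law $\mathfrak{a}_0$ on $[-1,1]$, and $\E$ is their expectation. Except in Proposition \ref{sharp}, we assume that $\mathfrak{a}_0$ is \emph{not singular}: it has a non-zero absolutely continuous part.

A \emph{system} consists of a finite set $\Lambda\subset\mathbb{Z}^d$, a finite-dimensional Hilbert space $\mathfrak{K}$ (the medium) and self-adjoint operators $H_0(t)$, $t\geq0$, on $\mathfrak{H}:=\ell^2(\Lambda)\otimes\mathfrak{K}$. These operators are piecewise continuous in $t$ and do not depend on $\omega$. Their blocks $h_{x,y}(t)\in\mathcal{B}(\mathfrak{K})$ satisfy
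\begin{equation}\label{hop}
\|h_{x,y}(t)\|\leq1\quad\text{if }|x-y|=1\ ,\qquad h_{x,y}(t)=0\quad\text{if }|x-y|>1\ .
\end{equation}
The diagonal blocks are \emph{arbitrary}. They contain the Hamiltonian of the medium and its interaction with a carrier at $x$. The full Hamiltonian is
\[
H(t):=H_0(t)+\lambda V_\omega\ ,
\]
where $V_\omega$ multiplies by $\omega(x)$. Its propagator is $U_t$, and we write $Y_t:=U_t^*Y(t)U_t$ for Heisenberg operators.

Let $X$ be the first coordinate of the carrier and $J(t):=i[H(t),X]$ its current, so that $\|J(t)\|\leq2$. The mean velocity on a time interval is
\[
v_{[t,t']}:=\frac{X_{t'}-X_t}{t'-t}=\frac1{t'-t}\int_t^{t'}J_r\,\dd r\ .
\]

For $\beta>0$, let $\mathfrak{S}_\beta$ be the class of all time-independent systems, in the Gibbs state $\varrho(Y):=\Tr(e^{-\beta H}Y)/\Tr e^{-\beta H}$. Let $\mathfrak{S}_0$ be the class of all systems, time-dependent or not, in the state $\varrho(Y):=\Tr Y/\dim\mathfrak{H}$.

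\begin{remark}[Examples]
The choice $h_{x,x}=H_{\mathrm{ph}}+g(a_x+a_x^*)$, with the phonon space truncated at any level, is the disordered Holstein polaron. The choice $h_{x,x}=H_\uparrow+Un_{x,\uparrow}$ is one spin-down electron in a Hubbard gas of spin-up electrons. That gas may have any density and its own random potential, independent of $\omega$. Kondo couplings, magnetic fields, spin-orbit hopping and time-dependent Peierls phases also satisfy (\ref{hop}).
\end{remark}

\section{Absence of Ballistic Transport}\label{ballistic}

For $\beta\geq0$ and $T>0$, define
\[
\varepsilon_\beta(T):=\sup_{\mathfrak{S}_\beta}\ \frac1{T^2}\,\E\Big[\varrho\big((X_T-X)^2\big)\Big]\ .
\]

\begin{theorem}[Uniform absence of ballistic transport]\label{main}
Let $d\in\mathbb{N}$, $\lambda>0$ and $\beta\geq0$, and assume that $\mathfrak{a}_0$ is not singular. Then
\[
\lim_{T\to\infty}\varepsilon_\beta(T)=0\ .
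\]
\end{theorem}

\begin{proof}
Lemma \ref{extremal} defines a number $v_*$ with $\limsup\varepsilon_\beta(T)\leq e^{\beta\lambda}v_*^2$. Proposition \ref{final} shows that $v_*=0$.
\end{proof}

\begin{remark}[Order of limits]
In one finite system the displacement is trivially bounded. The content of the theorem is that the supremum over $\Lambda$, $\mathfrak{K}$ and $H_0$ is taken before $T\to\infty$. The bound thus passes to every thermodynamic limit of the sample and of the medium. The other coordinates are covered by relabeling the axes.
\end{remark}

\section{Conductivity and Direct Currents}\label{conduct}

Take a system in $\mathfrak{S}_\beta$ with $\beta>0$. Let $E_i$ be the eigenvalues of $H$, $p_i$ their Gibbs weights and $J_{ik}$ the matrix elements of $J$. The averaged linear response of the current to a uniform electric pulse is
\[
\E\big[i\varrho([J_t,X])\big]=\int\cos(t\nu)\,\mu(\dd\nu)\ ,\qquad
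\mu:=\E\sum_{E_i\neq E_k}|J_{ik}|^2\,\frac{p_k-p_i}{E_i-E_k}\,\delta_{E_i-E_k}\ .
\]
This is the in-phase conductivity measure of the carrier, with the paramagnetic and diamagnetic parts both included.

\begin{corollary}[No Drude weight]\label{drude}
Let $\beta>0$. Every system in $\mathfrak{S}_\beta$ satisfies
\[
\mu([-1/T,1/T])\leq3\beta\,\varepsilon_\beta(T)\ ,\qquad T>0\ .
\]
In particular, no weak$^*$ limit of such measures has an atom at $\nu=0$.
\end{corollary}

\begin{proof}
The fraction in $\mu$ is at most $\beta(p_i+p_k)$. On the other hand,
\[
\varrho(v_{[0,T]}^2)=\sum_{i,k}p_k|J_{ik}|^2\operatorname{sinc}^2\big((E_i-E_k)T/2\big)\ ,
\]
and $\operatorname{sinc}^2u=(\sin u/u)^2\geq2/3$ for $|u|\leq1/2$. For a weak$^*$ limit, use lower semicontinuity on $(-1/T,1/T)$ and Theorem \ref{main}.
\end{proof}

We next turn to free fermions at positive density, beyond linear response. Let $H_0(t)$ act on $\ell^2(\mathbb{Z}^d)\otimes\mathbb{C}^n$. Assume that it is piecewise continuous, bounded on bounded time intervals, independent of $\omega$ and satisfies (\ref{hop}). This includes the discrete Laplacian coupled to any continuous time- and space-dependent vector potential.

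Let $\Lambda_l:=[-l,l]^d\cap\mathbb{Z}^d$ and let $J^{(l)}(t)$ be the part of $J(t)$ on the bonds of $\Lambda_l$. For a state $\rho_\omega$ of the CAR algebra, the transported charge density is
\[
\mathcal{Q}_l(T):=\frac1{|\Lambda_l|}\int_0^T\rho_\omega\big(\dd\Gamma(U_t^*J^{(l)}(t)U_t)\big)\,\dd t\ ,
\]
where $\dd\Gamma$ denotes second quantization.

\begin{corollary}[No sustained current]\label{pump}
For every such drive and every measurable family of initial states $\rho_\omega$,
\[
\limsup_{l\to\infty}\E\,|\mathcal{Q}_l(T)|\leq n\,T\sqrt{\varepsilon_0(T)}=o(T)\ .
\]
\end{corollary}

\begin{proof}
Recall that $\|\dd\Gamma(Y)\|\leq\|Y\|_1$. Remove the bonds that leave $\Lambda_l$. By Duhamel's formula, this changes $U_t$ by at most $Dn\,t\,l^{d-1}$ in trace norm, which does not affect the limit. After the removal, $|\mathcal{Q}_l(T)|\leq T|\Lambda_l|^{-1}\|v_{[0,T]}\|_1$ for a system in $\mathfrak{S}_0$. Now apply the Cauchy--Schwarz inequality.
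\end{proof}

For pumps, this proves that the rate per unit volume vanishes at every finite frequency, as found numerically for $d=1$ in \cite{Grabarits,Vuina}. Some hypothesis on $\mathfrak{a}_0$ is needed, as the following application of ensemble control \cite{LK} shows.

\begin{proposition}[Finitely supported laws]\label{sharp}
If $\mathfrak{a}_0$ has finite support, then $\varepsilon_0(T)$ does not tend to zero.
\end{proposition}

\begin{proof}
Let $\mathfrak{K}=\mathbb{C}$. Up to a scalar, an isolated bond with hopping $h$, $|h|\leq1$, has Hamiltonian $\frac\delta2\sigma_3+\sigma_1\operatorname{Re}h-\sigma_2\operatorname{Im}h$. Here $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $\delta$ ranges over a finite set $F$. Consider all $\delta\in F$ together. Iterated commutators produce $p(\delta)i\sigma_1$ and $p(\delta)i\sigma_2$ for every real polynomial $p$, so the generated Lie algebra is $\mathfrak{su}(2)^F$.

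A right-invariant control system on a compact connected Lie group reaches every element if it generates the whole Lie algebra \cite{JS}. Hence one piecewise constant pulse $h(t)$, of some duration $t_0$, implements $i\sigma_1$ for all $\delta\in F$. Apply it alternately to the even and the odd bonds of a long segment. Away from the ends, each basis vector moves one step per pulse in a fixed direction. Thus $\varepsilon_0(Nt_0)\geq t_0^{-2}$ for all $N\in\mathbb{N}$.
\end{proof}

\section{Technical Proofs}\label{proofs}

Section \ref{shells} gives a priori bounds for complex potentials. Section \ref{transp} carries out the first two steps described in the introduction, and Sections \ref{windows}--\ref{wall} carry out the third.

Fix $\beta\geq0$. Put $\sigma:=e^{-\beta H}/\Tr e^{-\beta H_0}$, which is $1/\dim\mathfrak{H}$ if $\beta=0$. It commutes with $U_t$, and $e^{-\beta\lambda}\leq\Tr\sigma\leq e^{\beta\lambda}$. We set $\|Y\|_\sigma^2:=\E\|Y\sigma^{1/2}\|_2^2$.

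If $\beta>0$, we decompose $\sigma$ into energy shells. For $E\in\mathbb{R}$ and $g\geq0$, let
\[
\Pi^g:=\mathbf{1}[E-g\leq H<E+1+g]\ ,\qquad w(\dd E):=\frac{\beta e^{-\beta E}\,\dd E}{(e^\beta-1)\Tr e^{-\beta H_0}}\ ,
\]
and $\langle F\rangle:=\E\int F\,\dd w$. If $\beta=0$, let $\Pi^g:=1$ and $\langle F\rangle:=\E[F]/\dim\mathfrak{H}$. In both cases $\Pi:=\Pi^0$, the projections $\Pi^g$ commute with $U_t$, and
\begin{equation}\label{cg}
\langle\|Y\Pi^g\|_2^2\rangle=c_g\|Y\|_\sigma^2
\end{equation}
for every $Y$ that does not depend on $E$. Here $c_g$ is continuous in $g$, depends only on $g$ and $\beta$, and $c_0=1$. For $\beta=0$ all terms below that contain $1-\Pi^g$ vanish, so the arguments that bound them are needed only for time-independent $H$.

\subsection{Energy Shells and Complex Potentials}\label{shells}

\begin{lemma}[Leaving a shell]\label{leave}
Let $\beta>0$, $g>0$ and let $Y$ be independent of $E$. Then:\\
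\emph{(i)} $\langle\|(1-\Pi)Y\Pi\|_2^2\rangle\leq D\|Y\|_\sigma\|[H,Y]\|_\sigma$.\\
\emph{(ii)} $\|(1-\Pi^g)Y\Pi\|_2\leq g^{-1}\|[H,Y]\Pi\|_2$.
\end{lemma}

\begin{proof}
Work in an eigenbasis of $H$. The set of $E$ for which $E_k$ is in the shell and $E_i$ is not has $w$-measure at most $D\sigma_{kk}|E_i-E_k|$. The Cauchy--Schwarz inequality gives (i). In (ii), only pairs with $|E_i-E_k|\geq g$ occur.
\end{proof}

For $B\subset\Lambda$, let $n=n_B$ be the projection onto the sites of $B$. Let $u$ be a complex potential supported in $B$ with $\operatorname{Im}u\leq0$. The propagator $U^u_t$ of $H(t)+u$ is a contraction, and we put $S^u:=U_T^*U^u_T$.

\begin{lemma}[A priori bounds]\label{apriori}
Let $\|u\|\leq R$, $R>0$, and $\mathfrak{m}_B:=\|n\Pi^{2R}\|_2^2$. Then:\\
\emph{(i)} If $\beta>0$, then $\|[H,Y]\Pi\|_2^2\leq16R^2\mathfrak{m}_B$ for $Y=U^u_t$ and for $Y=(U^u_t)^*$.\\
\emph{(ii)} $\|(S^u-1)\Pi\|_2^2+\|\Pi(S^u-1)\|_2^2\leq12RT\mathfrak{m}_B$.\\
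Moreover, $\sum_B\langle\mathfrak{m}_B\rangle\leq D_R$ when $B$ runs over a partition of $\Lambda$.
\end{lemma}

\begin{proof}
Let $y(t):=\|nU^u_t\Pi\|_2$. We claim that $y(t)\leq3\sqrt{\mathfrak{m}_B}$, which is obvious for $\beta=0$. For $\beta>0$ we have $[H,U^u_t]=-[u,U^u_t]$, so $\|[H,U^u_t]\Pi\|_2\leq R(y(t)+y(0))$. Lemma \ref{leave} (ii) with $g=2R$ yields $y(t)\leq\sqrt{\mathfrak{m}_B}+(y(t)+y(0))/2$. This proves the claim and (i) for $U^u_t$. The adjoint is a contraction commuting with $H+u^*$, so the same proof applies to it.

Since $S^u$ is a contraction, each term in (ii) is at most
\[
2\operatorname{Re}\Tr\Pi(1-S^u)\leq2\int_0^T|\Tr(\Pi U_t^*uU^u_t\Pi)|\,\dd t\leq2R\int_0^Ty(0)y(t)\,\dd t\ .
\]
The last assertion follows from (\ref{cg}).
\end{proof}

An \emph{absorber} on $B$ is the potential $u=-i\gamma n$ with $\gamma\geq1$. We denote its propagator by $U^B_t$ and put
\[
W_{t,t'}:=U_t^*U^B_t(U^B_{t'})^{-1}U_{t'}\ ,\qquad S_B:=W_{T,0}\ .
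\]
For $t\geq t'$ these are contractions, and $\partial_tW_{t,t'}=-\gamma n_tW_{t,t'}$. Let $n'$ be the projection onto the sites outside $B$ that are adjacent to $B$.

\begin{lemma}[Absorbers]\label{absorb}
Let $B$ run over a partition of $\Lambda$, and let $T\geq\gamma$ and $g>0$. Then:\\
\emph{(i)} $\|(W_{t,t'}^*-1)Y\|_2^2\leq\frac\gamma2\int_{t'}^t\|n_rY\|_2^2\,\dd r$ for every operator $Y$ and $t\geq t'$.\\
\emph{(ii)} $\sum_B\langle\|(1-\Pi^g)W_{t,0}\Pi\|_2^2\rangle\leq D_\gamma\,g^{-2}$ for all $t\geq0$.\\
\emph{(iii)} Zeno effect: with $D$ independent of $\gamma$,
\[
\frac1T\int_0^T\sum_B\big\langle\|nU^B_t\Pi\|_2\,\|n'U^B_t\Pi\|_2\big\rangle\,\dd t\leq\frac D\gamma\ .
\]
\end{lemma}

\begin{proof}
(i) With $Z_r:=(W_{t,r}^*-1)Y$ we have
\[
-\partial_r\|Z_r\|_2^2=-2\gamma\operatorname{Re}\Tr\big(Z_r^*n_r(Z_r+Y)\big)\leq\tfrac\gamma2\|n_rY\|_2^2\ .
\]

(ii) Combine Lemmata \ref{leave} (ii) and \ref{apriori} (i).

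(iii) Let $y(t):=\|nU^B_t\Pi\|_2$ and $p(t):=\|n'U^B_t\Pi\|_2$. We have
\[
i\partial_t(nU^B_t)=(nHn-i\gamma)\,nU^B_t+nHn'U^B_t\ ,\qquad\|nHn'\|\leq2d\ .
\]
Therefore
\begin{equation}\label{z1}
y(t)\leq e^{-\gamma t}y(0)+2d\int_0^te^{-\gamma(t-r)}p(r)\,\dd r\ .
\end{equation}
If $\beta>0$, the same argument for the adjoint gives $\|U^B_tn\|\leq e^{-\gamma t}+2d/\gamma$. Since $[H,U^B_t]=i\gamma[n,U^B_t]$, Lemma \ref{leave} (ii) with $g=4d$ yields
\begin{equation}\label{z2}
p(t)\leq\|n'\Pi^{4d}\|_2+\frac\gamma{4d}\Big(y(t)+\big(e^{-\gamma t}+2d/\gamma\big)y(0)\Big)\ .
\end{equation}
For $\beta=0$ this inequality is trivial.

Let $\bar y,\bar p$ be the $L^2$ norms of $y,p$ for $T^{-1}\int_0^T\dd t\sum_B\langle\cdot\rangle$. Both are finite. Use (\ref{cg}), $\sum_Bn'\leq2d$, $T\geq\gamma$ and Young's inequality. Then (\ref{z1}) gives $\bar y\leq(D+2d\bar p)/\gamma$, and (\ref{z2}) gives $\bar p\leq D+\gamma\bar y/(4d)\leq D+\bar p/2$. Hence $\bar p\leq D$ and $\bar y\leq D/\gamma$.
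\end{proof}

\subsection{Transparency of Extremal Systems}\label{transp}

\begin{lemma}[Extremal systems]\label{extremal}
The limit $v_*:=\lim_{T\to\infty}\sup_{\mathfrak{S}_\beta}\|v_{[0,T]}\|_\sigma$ exists. One can choose a system for each $T$ so that $\vv:=v_{[0,T]}$ satisfies $\|\vv\|_\sigma\to v_*$. For this choice, as $T\to\infty$:\\
\emph{(i)} $\|v_{[0,\kappa T]}-\vv\|_\sigma+\|v_{[(1-\kappa)T,T]}-\vv\|_\sigma\to0$ for each $\kappa\in(0,1)$.\\
\emph{(ii)} $T^{-1}\int_0^T\|v_{[t,t+\tau]}-\vv\|_\sigma^2\,\dd t\to0$ whenever $\tau\to\infty$ and $\tau/T\to0$.
\end{lemma}

\begin{proof}
The class $\mathfrak{S}_\beta$ is invariant under time shifts, and $\sigma$ commutes with $U_t$. So $\sup_{\mathfrak{S}_\beta}\|X_T-X\|_\sigma$ is subadditive in $T$, and it is at most $DT$. This gives the limit, and we choose systems that attain the supremum of $\|\vv\|_\sigma$ up to $1/T$.

By shift invariance, $\|v_I\|_\sigma\leq v_*+o(1)$ uniformly over intervals $I$ whose length tends to infinity. Now $\vv$ is a convex combination of $v_{[0,\kappa T]}$ and $v_{[\kappa T,T]}$. Up to an operator of norm $O(\tau/T)$, it is also the average of the $v_{[t,t+\tau]}$ over $t\in[0,T]$. In a Hilbert space, the variance is the mean of the squared norm minus the squared norm of the mean. Both variances therefore tend to zero.
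\end{proof}

From now on we use these systems, and all limits are taken as $T\to\infty$. Let $\hat\vv:=U_T\vv U_T^*$. Let $\omega^B$ be obtained from $\omega$ by resampling the variables in $B$ independently.

\begin{lemma}[Small total influence]\label{influence}
Uniformly over partitions of $\Lambda$ into sets $B$,
\[
\sum_B\E\big\|\big(\vv(\omega)-\vv(\omega^B)\big)\sigma(\omega)^{1/2}\big\|_2^2=o(T)\ .
\]
The same holds for $\hat\vv$.
\end{lemma}

\begin{proof}
An operator-valued function $F(\omega)$ has the orthogonal decomposition $F=\sum_{I\subset\Lambda}F_I$. Here $F_I$ depends only on the variables in $I$ and is centered in each of them \cite{ES}. With $F^{>M}:=\sum_{|I|>M}F_I$,
\begin{equation}\label{es}
\sum_B\E\|F(\omega)-F(\omega^B)\|_2^2\leq2\sum_I|I|\,\E\|F_I\|_2^2=2\sum_{M\geq0}\E\|F^{>M}\|_2^2\ .
\end{equation}
A polynomial of degree at most $M$ has $F^{>M}=0$.

Expand $F_L:=v_{[0,L]}\sigma^{1/2}$ in a Dyson series in $\lambda V_\omega$. The term of degree $m$ in $v_{[0,L]}$ has operator norm at most $2(2\lambda L)^m/m!$. By H\"older's inequality for Schatten norms, the term of degree $m$ in $\sigma^{1/2}$ has Hilbert--Schmidt norm at most $(\beta\lambda/2)^m/m!$. So the term of degree $m$ in $F_L$ has Hilbert--Schmidt norm at most $2(\lambda(2L+\beta))^m/m!$. It follows that
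\[
\E\|F_L^{>M}\|_2^2\leq4^{1-M}\qquad\text{for }M\geq M_L:=6\lambda(2L+\beta)\ .
\]

Apply (\ref{es}) to $F_T$. Use the trivial bound for $M<M_{\kappa T}$, compare with $F_{\kappa T}$ for $M_{\kappa T}\leq M<M_T$, and use the last display for $M\geq M_T$. The right-hand side of (\ref{es}) is then at most
\[
D\big(1+\kappa T+T\|\vv-v_{[0,\kappa T]}\|_\sigma^2\big)\ .
\]
By Lemma \ref{extremal} (i), and since $\kappa$ is arbitrary, it is $o(T)$. For $F=\sigma^{1/2}$, the same expansion bounds (\ref{es}) by $D$. Writing primes for evaluation at $\omega^B$, we conclude with the identity
\[
(\vv-\vv')\sigma^{1/2}=F_T-F_T'-\vv'(\sigma^{1/2}-\sigma'^{1/2})\ .
\]

For $\hat\vv$, compare instead with $U_Tv_{[(1-\kappa)T,T]}U_T^*$. This operator involves the dynamics only during a time $\kappa T$, and conjugation by $U_T$ preserves $\|\cdot\|_\sigma$.
\end{proof}

The velocity within the shell is $A:=\Pi\vv\Pi$.

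\begin{proposition}[Transparency]\label{transparent}
Fix $\gamma\geq1$ and $N\in\mathbb{N}$. Uniformly over partitions of $\Lambda$ into sets $B$ of at most $N$ sites,
\[
\sum_B\big\langle\|\Pi[A,S_B]\Pi\|_2^2\big\rangle=o(T)\ .
\]
\end{proposition}

\begin{proof}
Let $\mathbb{D}:=\{z:|z|<\lambda+\gamma+1,\ \operatorname{Im}z<0\}$. Fix $\omega$, $E$ and $B$. For $z\in\mathbb{C}^B$, put $u(x):=z_x-\lambda\omega(x)$ on $B$ and $F(z):=\Pi[\vv,S^u]\Pi$. This function is entire. By Lemma \ref{apriori} (ii) with $R=2\lambda+\gamma+1$,
\[
\|F(z)\|_2^2\leq M_B:=96RT\mathfrak{m}_B\qquad\text{on }\overline{\mathbb{D}}^B\ .
\]

At the real point $z_x=\lambda\omega^B(x)$ we have $U^u_T=U_T'$, with primes as above. Since $\hat\vv'U_T'=U_T'\vv'$,
\[
F(z)=\Pi U_T^*\big((\hat\vv-\hat\vv')U_T'+U_T'(\vv'-\vv)\big)\Pi\ .
\]
So $\|F(z)\|_2\leq\|(\hat\vv-\hat\vv')\Pi\|_2+\|(\vv-\vv')\Pi\|_2$. Let $I_B$ be the mean of $\|F(z)\|_2^2$ over the resampled variables. By (\ref{cg}) and Lemma \ref{influence}, $\sum_B\langle I_B\rangle=o(T)$.

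Because $\mathfrak{a}_0$ is not singular, there is a set $G\subset[-\lambda,\lambda]$ of positive length on which the law of $\lambda\omega(0)$ dominates a positive multiple of Lebesgue measure. Let $z^0_x:=\lambda\omega(x)-i\gamma$, and let $\nu$ be the product of the harmonic measures of $\mathbb{D}$ at the points $z^0_x$. On $[-\lambda,\lambda]$, each factor has a density bounded above and below, uniformly in $\omega$. Hence $\nu(G^B)\geq\theta$ for some $\theta\in(0,1)$ independent of $T$, $\omega$ and $B$. Moreover, on $G^B$ the measure $\nu$ is at most $D_{\gamma,N}$ times the law of the resampled variables.

The function $\log\|F\|_2^2$ is subharmonic in each variable, so its value at $z^0$ is at most its $\nu$-integral. Bound it by $\log M_B$ outside $G^B$ and use Jensen's inequality on $G^B$. This gives
\[
\|F(z^0)\|_2^2\leq D_{\gamma,N}\,M_B^{1-\theta}I_B^\theta\ .
\]
Since $\sum_B\langle M_B\rangle\leq D_\gamma T$, H\"older's inequality yields $\sum_B\langle\|\Pi[\vv,S_B]\Pi\|_2^2\rangle=o(T)$.

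Finally,
\[
\Pi[A,S_B]\Pi=\Pi[\vv,S_B]\Pi-\Pi\vv(1-\Pi)S_B\Pi+\Pi S_B(1-\Pi)\vv\Pi\ .
\]
Apply Lemma \ref{leave} (i) to $S_B-1$ and to $S_B^*-1$, and then Lemma \ref{apriori} and the Cauchy--Schwarz inequality in $B$. The last two terms contribute at most $D_\gamma\sqrt T$ to the sum.
\end{proof}

\subsection{Propagation of Right and Left Movers}\label{windows}

Fix $\gamma\geq1$ and $a\in(0,1)$. Choose integers $\ell\leq\sqrt T$ that tend to infinity so slowly that Proposition \ref{transparent} remains true with $N=\ell^{d-1}$. Put
\[
s:=\lceil\ell^{1/2}\rceil\ ,\qquad\tau:=\ell^{1/5}\ .
\]

Tile $\mathbb{Z}^{d-1}$ by cubes of side $\ell$. Let $q_j$ project onto the sites whose last $d-1$ coordinates lie in tile $j$. Let $n_\partial$ project onto the sites that have a neighbor in another tile. By averaging over translates, we can choose the tiling so that
\begin{equation}\label{tile}
\E\Tr(n_\partial\sigma)\leq D/\ell\ .
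\end{equation}
For $d=1$ there is one tile and $n_\partial=0$. The \emph{wall} $B_{k,j}$ is the set of sites of $\Lambda$ in tile $j$ with first coordinate $k$. The walls partition $\Lambda$.

For $r\in\mathbb{Z}$, define
\[
\mathfrak{b}(r):=\sqrt{\tfrac2{s+1}}\,\sin\big(\tfrac{\pi r}{s+1}\big)\mathbf{1}[1\leq r\leq s]\ ,\qquad\chi(r):=\sum_{r'<r}\mathfrak{b}(r')\mathfrak{b}(r'+1)\ .
\]
Then $\sum\mathfrak{b}^2=1$, $\mathfrak{b}^2\leq2/s$ and $\sum|\mathfrak{b}(r+1)-\mathfrak{b}(r)|^2\leq\pi^2/s^2$. Also $0\leq\chi\leq1$, $\chi(r)=0$ for $r\leq1$, and
\begin{equation}\label{chi}
i[H(t),\chi(X-m)]=\mathfrak{b}(X-m)J(t)\mathfrak{b}(X-m)\ ,\qquad m\in\mathbb{Z}\ .
\end{equation}

We consider families of operators indexed by $(m,j,k,t)$, and usually omit the indices. The \emph{window} is
\[
b=b_{m,j}(t):=U_t^*\,\mathfrak{b}(X-m)q_j\,U_t\ ,\qquad\text{so that}\quad\sum_{m,j}b^2=1\ .
\]
The operators $n$, $n'$, $W$ and $S$ refer to a single absorber, placed on $B_{k,j}$. We average with
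\[
\M[F]:=\frac1T\int_0^T\dd t\sum_{m,j,k}\mathfrak{b}(k-m-s)^2\,\langle F\rangle\ .
\]
The window lies in $m<X\leq m+s$ and the wall in $m+s<k\leq m+2s$, to its right. The weights sum to one over $k$, and also over $m$.

Put $\tn{Y}^2:=\M\|Y\|_2^2$. We write $Y\approx Y'$ if $\tn{Y-Y'}\to0$, and $Y\simeq Y'$ if $\M\|Y-Y'\|_1\to0$. Note that $\M\|YY'\|_1\leq\tn{Y}\,\tn{Y'}$ and $\tn{b\Pi}^2=\E\Tr\sigma\leq D$.

To replace the current by its time average, let
\[
K(t):=\frac1\tau\int_t^{t+\tau}(X_r-X_t)\,\dd r\ ,\qquad C:=bKb\ .
\]
Then $\|K\|\leq\tau$ and $\dot K=v_{[t,t+\tau]}-J_t$. Hence
\begin{equation}\label{Gamma}
\Gamma:=bJ_tb+\dot C=b\,v_{[t,t+\tau]}\,b+\dot bKb+bK\dot b\ .
\end{equation}

\begin{lemma}[Slowly varying windows]\label{slow}\mbox{}\\
\emph{(i)} $\tau\tn{\dot b\,\Pi^g}\to0$ for each $g\geq0$, and $\tau\sup\|\dot b\|\to0$.\\
\emph{(ii)} $[\Pi,b]\approx0$, and $[f(A),b]\approx0$ for every continuous $f$ with $f(0)=0$.\\
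\emph{(iii)} $\Pi\Gamma\Pi\simeq bAb$.
\end{lemma}

\begin{proof}
Let $Y$ be $H(t)$ or $J(t)$. By (\ref{hop}) and the properties of $\mathfrak{b}$,
\[
\sum_{m,j}\big|[Y,\mathfrak{b}(X-m)q_j]\big|^2\leq D(s^{-2}+n_\partial)\ .
\]
With (\ref{cg}) and (\ref{tile}), this gives, for every $t\geq0$,
\begin{equation}\label{grad}
\sum_{m,j}\big\langle\|\dot b\,\Pi^g\|_2^2+\|[J_t,b]\Pi^g\|_2^2\big\rangle\leq Dc_g/\ell\ .
\end{equation}
Also $\|\dot b\|\leq Ds^{-1/2}$. Since $\tau^2/\ell$ and $\tau^2/s$ tend to zero, (i) follows. Lemma \ref{leave} (i) then gives $(1-\Pi)b\Pi\approx0$, and hence $[\Pi,b]\approx0$.

Write $v:=v_{[t,t+\tau]}$ and $A':=\Pi v\Pi$. By Lemma \ref{extremal} (ii), $(A'-A)b\approx0$ and $b(A'-A)\approx0$. Next,
\[
[v,b(t)]=\frac1\tau\int_t^{t+\tau}\big([J_r,b(r)]+[J_r,b(t)-b(r)]\big)\,\dd r\ .
\]
So (\ref{grad}) gives $\tn{\Pi[v,b]\Pi}\leq D\tau\ell^{-1/2}\to0$. Thus $[A',b]\approx0$, and so $[A,b]\approx0$.

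For every $\epsilon>0$ there is $L_\epsilon$ with $|f(x)-f(y)|\leq\epsilon+L_\epsilon|x-y|$ on $[-2,2]$. In an eigenbasis of $A$ and $\Pi$, this yields
\[
\|[f(A),b]\|_2^2\leq4\epsilon^2\|b\Pi\|_2^2+2L_\epsilon^2\|[A,b]\|_2^2\ .
\]
This proves (ii). For (iii), use (\ref{Gamma}), (i) and (ii) to obtain $\Pi\Gamma\Pi\simeq\Pi bvb\Pi\simeq bA'b\simeq bAb$.
\end{proof}

Define
\[
P:=\mathbf{1}[A>0]\leq\Pi\ ,\qquad f_\pm:=(\pm A-a)_+^{1/4}\ ,\qquad\zeta_\pm:=f_\pm^2\,b\ .
\]
The ranges of $\zeta_+$ and $\zeta_-$ describe the right and left movers in the window. Suppose that the states in $P$ are occupied at time $0$. The next lemma says that, despite the wall, the right movers in the window are occupied and the left movers are empty.

\begin{lemma}[Occupation in front of the wall]\label{movers}
$PW_{t,0}^*\zeta_+\approx\zeta_+$ and $PW_{t,0}^*\zeta_-\approx0$.
\end{lemma}

\begin{proof}
\emph{Step 1: a positive commutator.} Write $f$ for $f_\pm$, and note that $\|f\|^2\leq\sqrt2$. By Lemma \ref{slow},
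\[
\pm f\Gamma f\simeq\pm fbAbf\simeq\pm b\,fAf\,b\geq a\,bf^2b\simeq a\,fb^2f\ .
\]
So $a\,fb^2f\leq\pm f\Gamma f+R^\pm_{m,j}(t)$ with self-adjoint $R^\pm\simeq0$. Put
\[
\Theta_m(t):=\chi(X_t-m)+\sum_jC_{m,j}(t)\ ,\qquad b_m^2:=\sum_jb_{m,j}^2\ ,\qquad\mathcal{E}_m:=\sum_{\pm,j}\int_0^T|R^\pm_{m,j}(t)|\,\dd t\ .
\]
Then $-\delta\leq\Theta_m\leq1+\delta$ with $\delta:=2\tau/s\to0$. By (\ref{chi}), $\dot\Theta_m=\sum_j\Gamma_{m,j}$. Hence, for $0\leq t'\leq t''\leq T$,
\begin{equation}\label{kato}
a\int_{t'}^{t''}fb_m^2f\,\dd r\leq\pm f\big(\Theta_m(t'')-\Theta_m(t')\big)f+\mathcal{E}_m\leq2+\mathcal{E}_m\ ,
\end{equation}
where the last inequality holds for large $T$.

\emph{Step 2: removing the errors.} The number $\eta:=T^{-1}(1+\sum_m\langle\Tr\mathcal{E}_m\rangle)$ tends to zero. Define
\[
Q_m:=\mathbf{1}[\mathcal{E}_m+\mathcal{E}_{m+s}\leq\sqrt\eta\,]\ ,\qquad\xi:=Q_mfb\ ,\qquad\tilde\zeta_\pm:=f\xi\ .
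\]
By Markov's inequality, $\sum_m\langle\Tr(1-Q_m)\rangle\leq2\sqrt\eta\,T$. So (\ref{kato}) gives
\[
\tn{\zeta_\pm-\tilde\zeta_\pm}^2\leq\frac{\sqrt2}{aT}\sum_m\big\langle\Tr\big((1-Q_m)(2+\mathcal{E}_m)\big)\big\rangle\leq\frac{\sqrt2}a\,(4\sqrt\eta+\eta)\to0\ .
\]

\emph{Step 3: no encounter with the wall.} Let $I_+:=[0,t]$ and $I_-:=[t,T]$. Averaging over the position of the wall gives $\sum_k\mathfrak{b}(k-m-s)^2n_r\leq b_{m+s}^2(r)$. Apply (\ref{kato}) on $I_\pm$, with $m+s$ in place of $m$. For both signs, $\pm(\Theta_{m+s}(t'')-\Theta_{m+s}(t'))\leq\Theta_{m+s}(t)+\delta$. Therefore
\[
a\sum_k\mathfrak{b}(k-m-s)^2\int_{I_\pm}\|n_r\tilde\zeta_\pm\|_2^2\,\dd r\leq\Tr\big(\tilde\zeta_\pm^*\Theta_{m+s}(t)\tilde\zeta_\pm\big)+\delta\|\tilde\zeta_\pm\|_2^2+\sqrt\eta\,\|\xi\|_2^2\ .
\]
The supports are disjoint, so $\Theta_{m+s}(t)\,b=0$. Thus
\[
\Theta_{m+s}\tilde\zeta_\pm\approx\Theta_{m+s}\zeta_\pm=\Theta_{m+s}[f^2,b]\approx0\ .
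\]
The $\M$-average of the right-hand side above therefore tends to zero. By Lemma \ref{absorb} (i) and Step 2,
\[
W_{t,0}^*\zeta_+\approx\zeta_+\ ,\qquad W_{T,t}^*\zeta_-\approx\zeta_-\ .
\]
Since $P\zeta_+=\zeta_+$, the first assertion follows.

\emph{Step 4: left movers.} We have $S^*=W_{t,0}^*W_{T,t}^*$, so $PW_{t,0}^*\zeta_-\approx PS^*\tilde\zeta_-$. By (\ref{kato}) and the definition of $Q_m$, for large $T$,
\[
\int_0^T\tilde\zeta_-\tilde\zeta_-^*\,\dd t\leq a^{-1}f_-Q_m(2+\mathcal{E}_m)Q_mf_-\leq5a^{-1}\mathbf{1}[A\leq-a]\ .
\]
In an eigenbasis of $A$ one sees that $\|\mathbf{1}[A\leq-a]SP\|_2\leq a^{-1}\|\Pi[A,S]\Pi\|_2$. Hence
\[
\tn{PS^*\tilde\zeta_-}^2\leq\frac5{a^3T}\sum_{k,j}\big\langle\|\Pi[A,S_{B_{k,j}}]\Pi\|_2^2\big\rangle\ .
\]
This tends to zero by Proposition \ref{transparent} and the choice of $\ell$.
\end{proof}

\subsection{Current Through the Wall}\label{wall}

\begin{proposition}[Vanishing of the extremal velocity]\label{final}
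$v_*=0$.
\end{proposition}

\begin{proof}
Let $\Psi:=W_{t,0}P$. We estimate the current through the window,
\[
\mathcal{I}:=\M\Tr(\Psi^*\Gamma\Psi)\ ,
\]
in two ways. For every operator $Y$ and $g>0$,
\begin{equation}\label{split}
\|Y\Psi\|_2\leq\|Y\Pi^g\|_2+\|Y\|\,\|(1-\Pi^g)W_{t,0}\Pi\|_2\ .
\end{equation}
By Lemma \ref{absorb} (ii), the last factor has $\tn{\cdot}$-norm at most $D_\gamma/g$.

\emph{Lower bound.} Apply (\ref{split}) to $Y=b(1-\Pi)$ and use (\ref{cg}):
\[
\tn{b(1-\Pi)\Psi}\leq D(c_g-1)^{1/2}+D_\gamma s^{-1/2}/g\ .
\]
Let $T\to\infty$ and then $g\to0$. This shows $b(1-\Pi)\Psi\approx0$. By Lemma \ref{slow} (i) and (\ref{split}) with $g=1$, also $\tau\dot b\Psi\approx0$ and $\tau\dot b\,\Pi\Psi\approx0$. In view of (\ref{Gamma}), we may therefore replace $\Gamma$ by $\Pi\Gamma\Pi$ in $\mathcal{I}$, up to $o(1)$. By Lemma \ref{slow} (iii), we may then replace it by $bAb$.

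Now $A\geq f_+^4-f_-^4-a\Pi$ and $bf_\pm^4b\simeq\zeta_\pm\zeta_\pm^*$. With Lemma \ref{movers},
\begin{equation}\label{lower}
\mathcal{I}\geq\tn{\Psi^*\zeta_+}^2-\tn{\Psi^*\zeta_-}^2-Da-o(1)=\langle\Tr(A-a)_+\rangle-Da-o(1)\ .
\end{equation}

\emph{Upper bound.} Let $\varphi:=\chi(X-m)\mathbf{1}[X<k]\,q_j$ and $O:=\varphi_t+C$. This observable counts the charge between the window and the wall. It satisfies $n_tO=On_t=0$, so
\[
\partial_t\Tr(\Psi^*O\Psi)=\Tr(\Psi^*\dot O\Psi)\ .
\]
By (\ref{chi}), $\dot O=\Gamma+J^{\mathrm{w}}_t+J^{\mathrm{lat}}_t$. Here $J^{\mathrm{w}}:=i(nH\varphi-\varphi Hn)$ comes from the bonds that enter the wall, and $J^{\mathrm{lat}}$ comes from the lateral bonds that leave tile $j$. We integrate over $t$ and bound three contributions.

First, the boundary terms at $t=0,T$ are at most $\|\varphi_t^{1/2}\Psi\|_2^2+\tau\|b\Psi\|_2^2$ in absolute value. By (\ref{split}) with $g=1$, they contribute $O((s+\tau)/T)=o(1)$.

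Second, $\|J^{\mathrm{lat}}\|\leq2d$. This operator is supported on the sites of $n_\partial$ with $m<X\leq m+2s$ that lie in or next to tile $j$. The projections onto these sets sum over $(m,j)$ to at most $Ds\,n_\partial$. By (\ref{split}) and (\ref{tile}),
\[
\M|\Tr(\Psi^*J^{\mathrm{lat}}_t\Psi)|\leq Dc_g\,s/\ell+D_\gamma\,g^{-2}\ .
\]
Letting $T\to\infty$ and then $g\to\infty$ shows that this term is $o(1)$.

Third, $nH\varphi=nH\varphi n'$ has norm at most one, so
\[
|\Tr(\Psi^*J^{\mathrm{w}}_t\Psi)|\leq2\|nU^B_t\Pi\|_2\,\|n'U^B_t\Pi\|_2\ ,\qquad B=B_{k,j}\ .
\]
Lemma \ref{absorb} (iii) bounds its average by $D/\gamma$. Altogether,
\begin{equation}\label{upper}
\mathcal{I}\leq D/\gamma+o(1)\ .
\end{equation}

\emph{Conclusion.} Let $A_+$ be the positive part of $A$. By (\ref{lower}) and (\ref{upper}),
\[
\limsup_{T\to\infty}\langle\Tr A_+\rangle\leq D(a+1/\gamma)\ .
\]
Neither $A$ nor $D$ depends on $a$ or $\gamma$, so $\langle\Tr A_+\rangle\to0$.

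Since $\Pi$ commutes with $U_T$, we have $\Tr A=T^{-1}\Tr\Pi(X_T-X)=0$. Hence $\Tr A^2\leq2\Tr|A|=4\Tr A_+$. Finally,
\[
\|\vv\|_\sigma^2=\langle\Tr A^2\rangle+\langle\|(1-\Pi)\vv\Pi\|_2^2\rangle\ .
\]
The last term vanishes for $\beta=0$. For $\beta>0$ it is at most $D/T$ by Lemma \ref{leave} (i), because $i[H,\vv]=(J_T-J_0)/T$. Thus $v_*=\lim\|\vv\|_\sigma=0$.
\end{proof}

\end{document}
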